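\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Local smoothing in $\BMO^{-1}$]{Local kinetic energy and local smoothing for the Navier--Stokes equations with $\BMO^{-1}$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local-in-space smoothing theorem of Jia and \v{S}ver\'ak in the endpoint space $\BMO^{-1}$. If the initial value of a suitable weak solution is small in $\BMO^{-1}$ on a ball, then in a smaller ball the solution is regular for a short time, and it differs from a Koch--Tataru solution by a function that is H\"older continuous up to $t=0$. In the whole space this time is of order $M^{-2}$, where $M$ bounds the local kinetic energy. It follows that the $\BMO^{-1}$ norm concentrates at every singular point $(x_0,t_0)$ on balls of radius $C\norm{v_0}_2(t_0-t)^{1/4}$, and on balls of radius $CM(t_0-t)^{1/2}$ if the scaled local kinetic energy is bounded by $M$.

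\noindent{\bf keywords:} Navier--Stokes equations, Local smoothing, Koch--Tataru space, Concentration
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity, near the initial time, of suitable weak solutions to the three dimensional Navier--Stokes equations
\begin{equation}\label{E11}
\begin{split}
(\partial_t-\Delta)v+\divg(v\otimes v)+\nabla p&=0,\\
\divg v&=0,
\end{split}
\end{equation}
with $v(\cdot,0)=v_0$. We write $B(x,r)$ for open balls in $\R^3$ and $B_r=B(0,r)$. The other terms used in this section are defined in Section \ref{S2}.

Koch and Tataru \cite{KT} proved that data which are small in $\BMO^{-1}(\R^3)$ generate global smooth solutions. The local smoothing problem asks what survives of such a theorem when the data are good in one ball only, and have nothing more than locally finite energy elsewhere. Jia and \v{S}ver\'ak \cite{JS} solved it for data locally in $L^q$, $q>3$, and used the result to construct large self-similar solutions. Barker--Prange \cite{BP} and Kang--Miura--Tsai \cite{KMT1} reached the critical space $L^3$. The paper \cite{BP} also treats the second and third spaces in the chain
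\[L^3\subset L^{3,\infty}\subset\dot B^{-1+3/q}_{q,\infty}\subset\BMO^{-1}\qquad(3<q<\infty),\]
and deduces that these norms concentrate at Type I singularities. Data with small scaled kinetic energy are studied in \cite{KMT2}, the role of the pressure in \cite{Kw}, and the half space in \cite{ABP}. Local smoothing is also a main tool in the quantitative regularity theory of \cite{BP2}.

To our knowledge the last space in the chain has remained open. The usual method is to subtract a mild solution $a$ with the same local data and to estimate the energy of $U=v-a$. This produces the stretching term $\int(U\cdot\nabla a)\cdot U$. For a Koch--Tataru solution one has only $\norm{a(t)}_\infty^2\le\vep^2/t$, and Gronwall's lemma cannot be started at $t=0$. The same divergence accounts for the additional regularity imposed on the data in \cite{Ch,Ba,LR2}.

We settle the endpoint case by constructing a decomposition of $v$ whose remainder has no stretching term. Choe and Yang \cite{CY} observed that a bound on the local kinetic energy lowers the degree of the convection term below that of the dissipation. After the pressure is split and an iteration lemma is applied, the local energy inequality becomes self-improving. We use a similar argument in one step of the estimate for the remainder.

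Let $(v,p)$ be a suitable weak solution in $B_4\times(0,T)$, and let
\[p_h=p-\partial_i\partial_j(-\Delta)^{-1}(\one_{B_4}v_iv_j)\]
be the harmonic part of the pressure. Take $M\ge1$ and $P\ge0$ such that
\begin{equation}\label{E12}
\sup_{0<t<T}\int_{B_4}|v|^2+\int_0^T\!\!\int_{B_4}|\nabla v|^2\le M,\qquad
\norm{\nabla p_h}_{L^{3/2}(0,T;L^\infty(B_3))}\le P.
\end{equation}
Such numbers always exist, since $p_h\in L^{3/2}(B_4\times(0,T))$ is harmonic in $x$. The first result is the decomposition. In it $X_T$ denotes the Koch--Tataru space.

\begin{thm}\label{T1}
There are absolute positive constants $\vep_0,c_0,C$ with the following property. Assume \eqref{E12}, let $0<\vep\le\vep_0$, and suppose that
\begin{equation}\label{E13}
\norm{v_0}_{\BMO^{-1}(B_4)}\le\vep,\qquad MT^{1/2}+P^2T^{1/6}\le c_0.
\end{equation}
Then $v=V+w$ in $B_2\times(0,T)$, where $\norm{\one_{B_2}V}_{X_T}\le C\vep$ and, for $0<t\le T$,
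\begin{equation}\label{E14}
\sup_{0<s<t}\int_{B_2}|w(s)|^2+\int_0^t\!\!\int_{B_2}|\nabla w|^2\le C(Mt+P^2t^{2/3}).
\end{equation}
\end{thm}

The second condition in \eqref{E13} only restricts the length of the time interval. The right side of \eqref{E14} is $o(t^{1/2})$, so the scaled kinetic energy of $w$ at the scale $\sqrt t$ tends to zero. This leads to the main result.

\begin{thm}\label{T2}
If $\vep_0$ and $c_0$ are small enough, then under the hypotheses of Theorem \ref{T1} there is a Koch--Tataru solution $a$, with $a(\cdot,0)=v_0$ in $B_3$ and $\norm{a}_{X_\infty}\le C\vep$, such that $U=v-a$ satisfies $U(\cdot,0)=0$ and
\begin{equation}\label{E15}
|U(x,t)-U(y,s)|\le C(1+P)\big(|x-y|^{2/3}+|t-s|^{1/3}\big)
\end{equation}
in $B_1\times[0,T]$. In particular $v$ has no singular point in $B_1\times(0,T)$, and there
\[|v(x,t)|\le C\vep t^{-1/2}+C(1+P)t^{1/3}.\]
\end{thm}

The exponent $1/3$ cannot be raised, as the solutions $v=t^\beta e_1$, $p=-\beta t^{\beta-1}x_1$ with $\beta>1/3$ show. After rescaling, the theorem also applies to large data that are locally the divergence of a VMO field; see Remark \ref{R1}.

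The last result concerns finite energy solutions in the whole space. Put
\[\cA(t,r)=1+\sup_{x\in\R^3}\frac1r\int_{B(x,r)}|v(y,t)|^2dy.\]
A uniform bound for this functional at small scales is the hypothesis of \cite{CY}.

\begin{thm}\label{T3}
There are absolute constants $C_*$ and $C$ with the following property. Let $(v,p)$ be a suitable weak solution in $\R^3\times(0,\infty)$ with initial value $v_0\in L^2$, and let $(x_0,t_0)$ be a singular point. Then for $t=0$ and for almost every $t\in(0,t_0)$,
\begin{equation}\label{E16}
\norm{v(t)}_{\BMO^{-1}(B(x_0,r))}>\vep_0\qquad\text{whenever}\quad r\ge C_*\cA(t,r)(t_0-t)^{1/2}.
\end{equation}
The radius $r=C\norm{v_0}_2(t_0-t)^{1/4}$ is always admissible. If $\cA\le M$, then so is $r=C_*M(t_0-t)^{1/2}$.
\end{thm}

The threshold $\vep_0$ does not depend on $M$. For $t=0$ the theorem says that, if $v_0$ agrees with a small $\BMO^{-1}$ field outside a closed set, then all singular points at time $t_0$ lie within distance $C\norm{v_0}_2t_0^{1/4}$ of that set. The smoothing time $r^2\cA^{-2}$ in \eqref{E16} has the same order as the time on which the local energy is known to stay bounded (Lemma \ref{L61}). We have not seen this order obtained before, even for $L^3$ data.

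The decomposition is built as follows. By the theorem of Fefferman and Stein \cite{FS}, the initial value is $\cD g_0$, where $\cD$ is an operator of order one and $g_0$ is small in $L^\infty$. We let the remainder $w$ transport the potential $g$, and we put $V=\cD g$. Transport preserves the supremum norm, and it cancels the stretching term up to a Calder\'on commutator \cite{Ca1} of size $\norm{g}_\infty\norm{\nabla w}_2$. To keep $g$ smooth, we damp it at the rate at which $w$ deforms it. The dissipation of $w$ absorbs both errors. Splitting off a small critical part goes back to C.~P.~Calder\'on \cite{CPC}; the difference here is that this part depends on the remainder.

\section{Preliminaries}\label{S2}

We collect the definitions and conventions used below.

\begin{defn}[Suitable weak solutions]
Let $\Omega$ be a ball or $\R^3$. A pair
\[v\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad p\in L^{3/2}(\Omega\times(0,T))\]
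is a suitable weak solution with initial value $v_0$ if \eqref{E11} and
\begin{equation}\label{E21}
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\divg\big((|v|^2+2p)v\big)\le0
\end{equation}
hold in distributions, and $v(t)\to v_0$ in $L^2_{\rm loc}(\Omega)$ as $t\to0$. On $(0,\infty)$ we require this for each finite $T$. A point of $\Omega\times(0,T)$ is singular if $v$ is essentially unbounded in each of its neighbourhoods.
\end{defn}

We use the representative of $v$ that is weakly continuous in time. It is a standard consequence of \eqref{E21} that, for almost every $s$, the restriction to times $t>s$ is a suitable weak solution with initial value $v(s)$.

\begin{defn}[The spaces $\BMO^{-1}$ and $X_T$]
For a vector field $f$ on $\Omega$ let
\[\norm{f}_{\BMO^{-1}(\Omega)}=\inf\big\{\norm{G}_{\BMO(\R^3)}: f=\divg G\text{ in }\Omega\big\}.\]
We omit $\Omega$ when it is $\R^3$. For $0<T\le\infty$ let
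\[\norm{f}_{X_T}=\sup_{0<t<T}t^{1/2}\norm{f(t)}_\infty+\sup_{x\in\R^3,\ R^2<T}\Big(R^{-3}\int_0^{R^2}\!\!\int_{B(x,R)}|f|^2\Big)^{1/2}.\]
\end{defn}

The first norm is invariant under $f\mapsto\lambda f(\lambda\,\cdot)$, $\Omega\mapsto\lambda^{-1}\Omega$. With $\Lambda=(-\Delta)^{1/2}$, the norm $\norm{f}_{\BMO^{-1}}$ is equivalent to $\norm{\Lambda^{-1}f}_{\BMO}$ and to $\norm{e^{t\Delta}f}_{X_\infty}$. Moreover $L^3\subset\BMO^{-1}$, and the Riesz transforms are bounded on $\BMO^{-1}$; see \cite{KT,LR1}.

\begin{nota}
\begin{itemize}
\item $X\lesssim Y$ means $X\le CY$ with an absolute constant. Other dependence is shown by a subscript. Suprema in time are essential suprema.
\item $\norm{\cdot}_q$ is the norm of $L^q(\R^3)$, $(f)_B$ is the average of $f$ over $B$, and $\cM$ is the Hardy--Littlewood maximal operator.
\item $L^2_\sigma$ is the space of solenoidal fields in $L^2(\R^3)$, and $\bP$ is the Leray projection. For a matrix field $f$ we put $\cR f=\partial_i\partial_j(-\Delta)^{-1}f_{ij}$, so that $\bP\divg f=\divg f+\nabla\cR f$.
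\item $\kappa(x)=c\exp(-\sqrt{1+|x|^2})$ with $\int\kappa=1$, and $\kappa_r=r^{-3}\kappa(\cdot/r)$. Note that $|\nabla^k\kappa|\lesssim_k\kappa$ and $\kappa(x+y)\le e^{|y|}\kappa(x)$.
\end{itemize}
\end{nota}

\section{Auxiliary lemmas}

The first lemma extends the initial value to the whole space.

\begin{lem}\label{L31}
Let $v_0\in L^2(B_4)$ be solenoidal with $\norm{v_0}_{\BMO^{-1}(B_4)}\le\vep$, where $0<\vep\le1$. Then there is $a_0\in L^2_\sigma$ such that $a_0=v_0$ in $B_3$,
\[\norm{a_0}_2\lesssim\norm{v_0}_{L^2(B_4)}+1\quad\text{and}\quad\norm{a_0}_{\BMO^{-1}}\lesssim\vep.\]
\end{lem}

\begin{proof}
Write $v_0=\divg G$ with $\norm{G}_{\BMO}\le2\vep$ and $(G)_{B_4}=0$. Let $\chi\in C_c^\infty(B_4)$ equal $1$ on $B_{7/2}$. The John--Nirenberg inequality gives $\norm{G}_{L^3(B_6)}\lesssim\vep$, and hence $\norm{\chi G}_{\BMO}\lesssim\vep$. Thus $\chi v_0=\divg(\chi G)-G\nabla\chi$ has $\BMO^{-1}$ norm $O(\vep)$, and so does
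\[\bP(\chi v_0)=\chi v_0-\nabla\psi,\qquad\psi=\Delta^{-1}(\nabla\chi\cdot\divg G).\]
The function $\psi$ is harmonic in $B_{7/2}$, and an integration by parts in the Newtonian potential gives $\norm{\nabla\psi}_{C^1(B_{13/4})}\lesssim\vep$. In $B_{13/4}$ we have $\nabla\psi=\curl A$, where $A(x)=\int_0^1s\nabla\psi(sx)\times x\,ds$. Take $a_0=\bP(\chi v_0)+\curl(\chi_1A)$, with $\chi_1\in C_c^\infty(B_{13/4})$ equal to $1$ on $B_3$.
\end{proof}

For $g=(g^1,g^2)$ with values in $\R^{3\times3}\times\R^3$ define
\[\cD g=\bP(\divg g^1+\Lambda g^2).\]
The symbol of $\cD$ is homogeneous of degree one and smooth away from the origin. Therefore $\cD$ and its adjoint $\cD^*$ map $\dot H^1$ to $L^2$, and away from the origin the kernel of $\cD$ is $O(|x|^{-4})$. By Young's inequality,
\begin{equation}\label{E31}
\norm{\cD f}_{L^2(E)}\lesssim d^{-1}\norm{f}_2\qquad\text{if }\operatorname{dist}(E,\operatorname{supp}f)\ge d.
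\end{equation}

\begin{lem}\label{L32}
Let $g\in H^5$, let $A\in H^1$ be scalar, and let $\omega=\kappa_R(\cdot-x_0)$. Then
\begin{align}
\norm{\cD g}_\infty&\lesssim\norm{g}_\infty^{1/2}\norm{\nabla^2g}_\infty^{1/2},\label{E32}\\
\int\omega|\cD g|^2&\lesssim\int\omega|\nabla g|^2+R^{-2}\norm{g}_\infty^2,\label{E33}\\
\norm{[\cD,A]g}_2&\lesssim\norm{\nabla A}_2\norm{g}_\infty,\label{E34}
\end{align}
where $[\cD,A]g=\cD(Ag)-A\cD g$.
\end{lem}

\begin{proof}
Let $\Phi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and put $\varphi=\Phi-\Phi(2\,\cdot)$. Let $S_j$ and $\Delta_j$ have the symbols $\Phi(2^{-j}\cdot)$ and $\varphi(2^{-j}\cdot)$. Summing
\[\norm{\Delta_j\cD g}_\infty\lesssim\min\{2^j\norm{g}_\infty,\,2^{-j}\norm{\nabla^2g}_\infty\}\]
gives \eqref{E32}, and also $\norm{S_j\cD g}_\infty\lesssim2^j\norm{g}_\infty$.

For \eqref{E33}, split $g$ by a cutoff between $B(y,2R)$ and $B(y,3R)$. The $L^2$ bound for the inner part and the kernel bound for the outer part give
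\[\int_{B(y,R)}|\cD g|^2\lesssim\int_{B(y,3R)}|\nabla g|^2+R\norm{g}_\infty^2.\]
Multiply by $R^{-3}\omega(y)$ and integrate in $y$.

Estimate \eqref{E34} is a form of Calder\'on's commutator theorem, and by density it suffices to prove it for Schwartz functions. Call $m(\xi,\eta)$ admissible if $|\partial^\alpha m|\lesssim_\alpha(|\xi|+|\eta|)^{-|\alpha|}$ for all $\alpha$. By the Coifman--Meyer theorem \cite{CM,GT}, a bilinear multiplier with an admissible symbol maps $L^2\times L^\infty$ to $L^2$. If $\sigma$ is the symbol of $\cD$, the commutator acts on $\hat A(\xi)\hat g(\eta)$ through $\sigma(\xi+\eta)-\sigma(\eta)$. Put
\[\psi_1(\xi,\eta)=\sum_j\varphi(2^{-j}\xi)\Phi(2^{4-j}\eta),\quad\psi_2(\xi,\eta)=\psi_1(\xi,\xi+\eta),\quad\psi_3=1-\psi_1-\psi_2.\]
These symbols are admissible. The first vanishes for $|\eta|\ge|\xi|/4$ and equals $1$ for $|\eta|\le|\xi|/32$. Hence $|\eta|\approx|\xi+\eta|\gtrsim|\xi|$ on the support of $\psi_3$. Each of
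\[\psi_1\sigma(\xi+\eta),\qquad\psi_2\sigma(\eta),\qquad\psi_3\big(\sigma(\xi+\eta)-\sigma(\eta)\big),\qquad(\xi+\eta)_k\psi_2\]
has the form $\xi_lm_l$ with $m_l$ admissible. Indeed, where $|\xi|\gtrsim|\eta|$ we insert $1=\xi_l\xi_l/|\xi|^2$, and where $|\xi|\le|\eta|/2$ we write the difference as $\xi\cdot\int_0^1\nabla\sigma(\eta+s\xi)ds$. So the operators with these symbols obey \eqref{E34}.

Two pieces remain. Writing $\sigma(\zeta)=\sigma_k(\zeta)\zeta_k$ with bounded $\sigma_k$, we obtain $\psi_2\sigma(\xi+\eta)$ from the fourth symbol by composition with $L^2$ multipliers. Finally, $\psi_1\sigma(\eta)$ gives $\sum_j\Delta_jA\,S_{j-4}\cD g$. The terms of this sum have spectra in dyadic annuli, so its squared $L^2$ norm is at most $C\sum_j4^j\norm{\Delta_jA}_2^2\norm{g}_\infty^2$.
\end{proof}

Next comes a version of the Fefferman--Stein decomposition of BMO.

\begin{lem}\label{L33}
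If $a_0\in L^2_\sigma$ and $\norm{a_0}_{\BMO^{-1}}\le\vep$, then there are $g_n\in C_c^\infty(\R^3)$ such that $\norm{g_n}_\infty\lesssim\vep$ and $\cD g_n\to a_0$ in $L^2$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the closure in $L^2_\sigma$ of $\{\cD g:g\in C_c^\infty,\ \norm{g}_\infty\le L\vep\}$, and suppose that $a_0\notin\mathcal K$. Since $\mathcal K$ is convex, there is $\zeta\in L^2_\sigma$ with $\sup_{f\in\mathcal K}\int f\cdot\zeta<\int a_0\cdot\zeta$. The set $\mathcal K$ is translation invariant, so $e^{s\Delta}\mathcal K\subset\mathcal K$. We may therefore replace $\zeta$ by $e^{s\Delta}\zeta$ with a small $s>0$. Then
\[L\vep\norm{\cD^*\zeta}_1<\int a_0\cdot\zeta,\qquad\cD^*\zeta=(-\nabla\zeta,\Lambda\zeta).\]
Thus $\Lambda\zeta$ and its Riesz transforms are integrable, and the Hardy space norm of $\Lambda\zeta$ is at most $C\norm{\cD^*\zeta}_1$. We have $\Lambda^{-1}a_0\in L^6$ and $\Lambda\zeta\in L^{6/5}$, so the duality theorem of \cite{FS} gives
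\[\int a_0\cdot\zeta=\int\Lambda^{-1}a_0\cdot\Lambda\zeta\lesssim\vep\norm{\cD^*\zeta}_1.\]
This is a contradiction if $L$ is a large absolute constant.
\end{proof}

We measure deformation by the maximal function of \cite{Ca2},
\[f^\sharp(x)=\sup_{r>0}\frac1r\fint_{B(x,r)}|f-(f)_{B(x,r)}|.\]
It is sublinear in $f$. Poincar\'e's inequality gives $f^\sharp\lesssim\cM(\nabla f)$, so $\norm{f^\sharp}_2\lesssim\norm{\nabla f}_2$.

\begin{lem}\label{L34}
For $f\in H^1$, $x,x_0\in\R^3$ and $r>0$,
\begin{equation}\label{E35}
\int\kappa_r(y-x_0)|f(y)-(f)_{B(x_0,r)}|dy\lesssim r\Big(1+\frac{|x-x_0|}r\Big)^4f^\sharp(x).
\end{equation}
If $w\in H^1$, $b=\kappa_\rho*w$ and $h=\kappa_\rho*w^\sharp$, then almost everywhere
\begin{equation}\label{E36}
|w-b|\lesssim\rho w^\sharp,\qquad b^\sharp\le h,\qquad|\nabla^{k+1}b|+|\nabla^kh|\lesssim_k\rho^{-k}h\quad(k\ge0).
\end{equation}
\end{lem}

\begin{proof}
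Let $\lambda=1+|x-x_0|/r$. For $s\ge r$ we have $B(x_0,s)\subset B(x,\lambda s)$, so the mean oscillation of $f$ on $B(x_0,s)$ is at most $2\lambda^4sf^\sharp(x)$. By telescoping,
\[\fint_{B(x_0,2^jr)}|f-(f)_{B(x_0,r)}|\lesssim2^jr\lambda^4f^\sharp(x)\qquad(j\ge0),\]
and \eqref{E35} follows from the decay of $\kappa$.

Telescoping over small radii gives $|w(x)-(w)_{B(x,\rho)}|\lesssim\rho w^\sharp(x)$ at Lebesgue points. With \eqref{E35} this proves the first bound in \eqref{E36}. The second is Minkowski's inequality. Since $\int\nabla\kappa=0$ and $|\nabla\kappa|\lesssim\kappa$, \eqref{E35} gives $|\kappa_r*\nabla w|\lesssim w^\sharp$, and $r\to0$ yields $|\nabla w|\lesssim w^\sharp$. The third bound now follows from $|\nabla^k\kappa|\lesssim_k\kappa$.
\end{proof}

In the rest of this section $\tau>0$ is fixed. To a field $w\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$ we associate
\begin{equation}\label{E37}
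\rho(t)=\sqrt{t+\tau},\qquad b=\kappa_\rho*w,\qquad h=\kappa_\rho*w^\sharp.
\end{equation}
Then $\divg b=0$, and for every $k$
\begin{equation}\label{E38}
\norm{b}_{W^{k,\infty}}\lesssim_{k,\tau}\norm{w}_2,\qquad\norm{h}_{W^{k,\infty}}\lesssim_{k,\tau}\norm{\nabla w}_2.
\end{equation}
With enough damping, the drift $b$ does not affect the smoothing estimates of the heat equation, however large it is.

\begin{lem}\label{L35}
There is an absolute constant $K_0\ge1$ such that the following holds for $K\ge K_0$. Let $\theta\in C([s,T];H^5)$ solve
\[\partial_t\theta+b\cdot\nabla\theta-\Delta\theta+Kh\theta=0.\]
Let $0\le\sigma_0\le\rho(s)^2$ and $\sigma(t)=t-s+\sigma_0$. Then, with a constant independent of $K$,
\[\sum_{k=0}^2\sigma(t)^{k/2}\norm{\nabla^k\theta(t)}_\infty\lesssim\norm{\theta(s)}_\infty+\sigma_0^{1/2}\norm{\nabla\theta(s)}_\infty+\sigma_0\norm{\nabla^2\theta(s)}_\infty.\]
\end{lem}

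\begin{proof}
We use Bernstein's method. By \eqref{E38} the equation is well posed in every $H^k$, so we may assume that $\theta(s)\in\bigcap_kH^k$. Put $H=Kh$ and $L=\partial_t+b\cdot\nabla-\Delta$. By \eqref{E36}, for $K_0$ large,
\[|\nabla b|\le H/4,\qquad\rho|\nabla^2b|+\rho|\nabla H|+\rho^2|\nabla^2H|\lesssim H.\]
Differentiating the equation and using Young's inequality, we find an absolute constant $C_1\ge1$ such that
\begin{align*}
L|\theta|^2&=-2|\nabla\theta|^2-2H|\theta|^2,\\
L|\nabla\theta|^2&\le-2|\nabla^2\theta|^2-H|\nabla\theta|^2+C_1\rho^{-2}H|\theta|^2,\\
L|\nabla^2\theta|^2&\le C_1H\big(\rho^{-2}|\nabla\theta|^2+\rho^{-4}|\theta|^2\big).
\end{align*}
Let $\alpha=1/C_1$ and $Z=|\theta|^2+\alpha\sigma|\nabla\theta|^2+\alpha^2\sigma^2|\nabla^2\theta|^2$. Since $\sigma\le\rho^2$,
\[LZ\le(\alpha-2)|\nabla\theta|^2+2\alpha\sigma(\alpha-1)|\nabla^2\theta|^2+(\alpha-1)H|\theta|^2\le0.\]
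Testing with $(Z-\norm{Z(s)}_\infty)_+$ and using $\divg b=0$, we get $Z\le\norm{Z(s)}_\infty$.
\end{proof}

The next lemma constructs the critical part of the decomposition. The field $u$ in it need not solve any equation.

\begin{lem}\label{L36}
There are absolute positive constants $K$ and $\vep_1$ with the following property. Let $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$, and let $g_0\in C_c^\infty$ satisfy $\sum_{k=0}^2\tau^{k/2}\norm{\nabla^kg_0}_\infty\le\vep\le\vep_1$. Then the system
\begin{equation}\label{E39}
\begin{gathered}
\partial_tg+b\cdot\nabla g-\Delta g+Khg=-(V\otimes V,0),\qquad g(0)=g_0,\\
V=\cD g,\qquad w=u-V,
\end{gathered}
\end{equation}
with $b,h$ given by \eqref{E37}, has a solution $g\in C([0,T];H^6)$. For $0\le t\le T$, $x_0\in\R^3$ and $R^2\le T$ it satisfies
\begin{gather}
\norm{g(t)}_\infty+\rho(t)\norm{V(t)}_\infty\lesssim\vep,\label{E310}\\
R^{-3}\int_0^{R^2}\!\!\int_{B(x_0,R)}|V|^2\lesssim\vep^2\Big(1+R^{-1}\int_0^{R^2}(\kappa_R*|b|)(x_0,s)ds\Big),\label{E311}\\
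\norm{V(t)}_2^2+\int_0^t\norm{\nabla V}_2^2\le\norm{\cD g_0}_2^2+\int_0^t\norm{\nabla u}_2^2.\label{E312}
\end{gather}
Moreover,
\begin{equation}\label{E313}
\begin{gathered}
\partial_tV+u\cdot\nabla V-\Delta V+\nabla\cR(V\otimes V)=F,\\
F=\partial_j\big((w_j-b_j)V-[\cD,b_j]g\big)-K\cD(hg).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $K\ge K_0$. The constants in Steps 2--4 do not depend on $K$.
\begin{enumerate}[\bf Step 1)]
\item
Write \eqref{E39} as $(\partial_t-\Delta)g=\mathcal N(t,g)$. By \eqref{E38} and the sublinearity of $w\mapsto w^\sharp$, the map $\mathcal N(t,\cdot):H^6\to H^5$ is bounded and Lipschitz on bounded sets. Its constants are multiples of $1+\norm{u(t)}_{H^1}$, which belongs to $L^2(0,T)$. The Duhamel operator of the heat equation maps $L^2_tH^5$ to $C_tH^6\cap L^2_tH^7$. Hence the contraction principle gives a solution, which continues as long as its $H^6$ norm stays bounded. On its interval of existence put
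\[m(t)=\sup_{s\le t}\norm{g(s)}_\infty,\qquad\delta(t)=\sup_{s\le t}\big(\norm{g}_\infty+\rho\norm{\nabla g}_\infty+\rho\norm{V}_\infty\big)(s).\]
The function $\delta$ is continuous, and $\delta(0)\lesssim\vep$ by \eqref{E32}. We may assume $g_0\ne0$, so that $\delta>0$.

\item
Let $S(t,s)$ be the evolution operator of the equation in Lemma \ref{L35}. That lemma with $\sigma_0=0$, together with \eqref{E32}, gives
\[\norm{\nabla S(t,s)f}_\infty+\norm{\cD S(t,s)f}_\infty\lesssim(t-s)^{-1/2}\norm{f}_\infty.\]
With $\sigma_0=\tau$ it bounds the same norms of $S(t,0)g_0$ by $C\vep/\rho(t)$. We apply Duhamel's formula on $[0,t]$ if $t\le\tau$, and on $[t/2,t]$ if $t>\tau$. In both cases $\rho\approx\rho(t)$ on the interval, so the source is $O(\delta(t)^2\rho(t)^{-2})$. Thus, with an absolute constant $C_2\ge1$,
\begin{equation}\label{E314}
\delta\le C_2(\vep+m+\delta^2).
\end{equation}

\item
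To bound $m$ we use a local energy estimate. Fix $t_0$ and write $\delta=\delta(t_0)$. For $R>0$ and a Lipschitz curve $X$ on $[0,t_0]$ put
\[\omega(x,s)=\kappa_R(x-X(s)),\qquad e(s)=\int\omega|g|^2\le\delta^2.\]
Multiplying \eqref{E39} by $2\omega g$, we obtain
\begin{align*}
e'&+2\int\omega|\nabla g|^2+2K\int\omega h|g|^2\\
&=\int\big((b-X')\cdot\nabla\omega+\Delta\omega\big)|g|^2-2\int\omega\,g^1:(V\otimes V).
\end{align*}
By \eqref{E33} the last term is at most $C\delta\int\omega|\nabla g|^2+C\delta^3R^{-2}$. Hence there is an absolute $\delta_1\in(0,1)$ such that, if $\delta\le\delta_1$,
\begin{equation}\label{E315}
e'+\int\omega|\nabla g|^2+2K\int\omega h|g|^2\le C\delta^2\mu+CR^{-2}(e+\delta^3),
\end{equation}
where $\mu=R^{-1}\int\omega|b-X'|$.

\item
Assume $\delta\le\delta_1$, fix $x_0$, and take $R=\rho(t_0)$. We remove the mean of the drift by moving with it, as in \cite{Va}: let $X'=(b)_{B(X,R)}$ and $X(t_0)=x_0$. With $\lambda=1+|x-X|/R$, Lemma \ref{L34} gives $\mu\lesssim\lambda^4h$ at every $x$. By the Cauchy--Schwarz inequality,
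\[\mu e^2\le\mu\int\omega\lambda^{-4}|g|^2\int\omega\lambda^4|g|^2\lesssim\delta^2\int\omega h|g|^2.\]
So the damping term in \eqref{E315} dominates $C\delta^2\mu$ whenever $e>C_3K^{-1/2}\delta^2$, where $C_3$ is absolute. At such times $e'\le CR^{-2}(e+\delta^3)$. Since $e(0)\le\vep^2$ and $t_0\le R^2$, Gronwall's lemma applied to $\max\{e,C_3K^{-1/2}\delta^2\}$ gives
\[e(t_0)\lesssim\vep^2+K^{-1/2}\delta^2+\delta^3.\]
For $0<\gamma<1$ we compare $g(x_0,t_0)$ with its average over $B(x_0,\gamma R)$, and find $|g(x_0,t_0)|\le\gamma\delta+C\gamma^{-3/2}e(t_0)^{1/2}$. As $\delta$ is nondecreasing, it follows that
\[m\le\gamma\delta+C\gamma^{-3/2}\big(\vep+K^{-1/4}\delta+\delta^{3/2}\big).\]
Insert this in \eqref{E314}, choose $\gamma=1/(4C_2)$, and then fix $K$ large. The result is that $\delta\lesssim\vep+\delta^{3/2}$ as long as $\delta\le\delta_1$. If $\vep_1$ is small, continuity gives $\delta\lesssim\vep$ on the whole interval of existence. This proves \eqref{E310} there.

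\item
Apply $\cD$ to \eqref{E39}. Since $b$ is solenoidal,
\[\cD(b\cdot\nabla g)=b\cdot\nabla V+\partial_j[\cD,b_j]g.\]
Also $\cD(V\otimes V,0)=V\cdot\nabla V+\nabla\cR(V\otimes V)$. Adding $(w-b)\cdot\nabla V$ to both sides gives \eqref{E313}. By \eqref{E34}, \eqref{E36} and \eqref{E310},
\[\Big|\int F\cdot V\Big|\lesssim\vep\norm{\nabla w}_2\norm{\nabla V}_2\le\vep(\norm{\nabla u}_2+\norm{\nabla V}_2)\norm{\nabla V}_2.\]
Testing \eqref{E313} with $V$ gives \eqref{E312} for small $\vep_1$.

By \eqref{E38} and the product estimate in $H^5$,
\[\norm{\mathcal N(t,g)}_{H^5}\lesssim_\tau(\norm{w}_{H^1}+\norm{V}_\infty)\norm{g}_{H^6}.\]
The factor in parentheses is square integrable in time by \eqref{E310} and \eqref{E312}. Since $\frac d{dt}\norm{g}_{H^6}^2\lesssim\norm{g}_{H^6}^2+\norm{\mathcal N}_{H^5}^2$, the $H^6$ norm stays bounded and the solution exists on $[0,T]$. Finally, to get \eqref{E311}, integrate \eqref{E315} with $X\equiv x_0$ over $(0,R^2)$ and use \eqref{E33}.\qedhere
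\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{T1}}

As in \cite{CY}, terms on a larger ball are absorbed with the help of \cite[Chapter V, Lemma 3.1]{Gi}.

\begin{lem}\label{L41}
Let $f\ge0$ be bounded on $[R_0,R_1]$, and let $A\ge0$ and $k>0$. If
\[f(r)\le\tfrac12f(R)+A(R-r)^{-k}\qquad\text{for }R_0\le r<R\le R_1,\]
then $f(R_0)\lesssim_kA(R_1-R_0)^{-k}$.
\end{lem}

We take $c_0\le1/8$, so that $\sqrt T\le1/8$. Subtracting $p_h(0,t)$ from $p$, we may assume here and in the next section that
\begin{equation}\label{E41}
\norm{p_h}_{L^{3/2}(0,T;L^\infty(B_3))}\le3P.
\end{equation}

\begin{enumerate}[\bf Step 1)]
\item
We construct approximate decompositions. Cutting off $v$ and correcting the divergence with the Bogovskii operator of $B_4\setminus\overline{B_3}$, we get a solenoidal field $u$ on $\R^3$ with
\[u=v\text{ in }B_3,\qquad\norm{u}_2\lesssim\norm{v}_{L^2(B_4)},\qquad\norm{\nabla u}_2\lesssim\norm{v}_{H^1(B_4)}.\]
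Take $a_0$ from Lemma \ref{L31} and $g_n$ from Lemma \ref{L33}. Choose $\tau_n\to0$ so that $\sum_{k=0}^2\tau_n^{k/2}\norm{\nabla^kg_n}_\infty\lesssim\vep$. If $\vep_0$ is small, Lemma \ref{L36} with the data $g_n$ and $\tau=\tau_n$ gives $u=V_n+w_n$.

Fix $t\in(0,T]$ and put $\Theta=Mt+P^2t^{2/3}$. We consider only $n$ so large that $\tau_n\le t$ and $\norm{a_0-\cD g_n}_2^2\le\Theta$, and we drop the index. By \eqref{E312},
\begin{equation}\label{E42}
\sup_{0<s<T}\big(\norm{V}_2^2+\norm{w}_2^2\big)+\int_0^T\norm{\nabla w}_2^2\lesssim M.
\end{equation}
For $5/2\le r\le3$ define
\[\cE(r)=\sup_{0<s<t}\int_{B_r}|w(s)|^2+\int_0^t\!\!\int_{B_r}|\nabla w|^2.\]
Our aim is to show that $\cE(5/2)\lesssim\Theta$.

\item
We derive the local energy inequality for $w$. Since $V\in C_tH^5$ and $\partial_tV\in L^2_tH^3$, the balance laws for $|V|^2$ and $v\cdot V$ follow from \eqref{E11} and \eqref{E313}. Both equations have the drift $v$ in $B_3$. Combining these laws with \eqref{E21}, we get in $B_3\times(0,T)$
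\begin{equation}\label{E43}
(\partial_t-\Delta)|w|^2+2|\nabla w|^2+\divg\big(|w|^2v+2\pi w\big)\le-2F\cdot w,
\end{equation}
where $\pi=p-\cR(V\otimes V)$. No stretching term appears.

Let $5/2\le r<R\le3$, $d=R-r$, and $r_k=r+kd/6$. Split $\pi=\pi_1+\pi_2+\pi_3$ with
\begin{gather*}
\pi_1=\cR(\one_{B_R}w\otimes w),\qquad\pi_2=\cR\big(\one_{B_R}(V\otimes w+w\otimes V)\big),\\
\pi_3=p_h+\cR\big(\one_{B_4\setminus B_R}v\otimes v-\one_{\R^3\setminus B_R}V\otimes V\big).
\end{gather*}
Test \eqref{E43} with a standard cutoff $\phi\in C_c^\infty(B_{r_1})$ that equals $1$ on $B_r$. In $B_3$ the initial value of $w$ is $a_0-\cD g_n$, and it is attained strongly in $L^2$. The term with $\Delta\phi$ is $O(d^{-2}Mt)$. Hence
\begin{equation}\label{E44}
\cE(r)\lesssim d^{-2}\Theta+I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\frac1d\int_0^t\!\!\int_{B_R}(|w|^2+|\pi_1|)|w|,&I_2&=\frac1d\int_0^t\!\!\int_{B_R}(|V||w|+|\pi_2|)|w|,\\
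I_3&=\frac1d\int_0^t\!\!\int_{B_{r_1}}|\pi_3||w|,&I_4&=\int_0^t\Big|\int F\cdot\phi w\Big|ds.
\end{align*}

\item
We bound $I_1$, $I_2$ and $I_3$. By the Sobolev and H\"older inequalities,
\begin{equation}\label{E45}
\int_0^t\!\!\int_{B_R}|w|^3\lesssim\int_0^t\norm{w}_{L^2(B_R)}^{3/2}\norm{w}_{H^1(B_R)}^{3/2}\lesssim t^{1/4}\cE(R)^{3/2}.
\end{equation}
Since $\cR$ is bounded on $L^{3/2}$, we get $I_1\lesssim d^{-1}t^{1/4}\cE(R)^{3/2}$. Since $\cR$ is bounded on $L^2$, \eqref{E310} and \eqref{E42} give
\[I_2\lesssim d^{-1}\int_0^ts^{-1/2}\norm{w}_{L^2(B_R)}^2ds\lesssim d^{-1}(Mt)^{1/2}\cE(R)^{1/2}.\]
The kernel of $\cR$ is $O(|x|^{-3})$, so $|\pi_3-p_h|\lesssim d^{-3}M$ in $B_{r_1}$. By \eqref{E41} and $Mt\le1$,
\[I_3\lesssim d^{-4}(Pt^{1/3}+Mt)\cE(R)^{1/2}\lesssim d^{-4}\Theta^{1/2}\cE(R)^{1/2}.\]

\item
We bound $I_4$. At each time $s<t$ put
\[N=\norm{\nabla w}_{L^2(B_R)}+d^{-1}\norm{w}_2+d^{-1}\rho\norm{\nabla w}_2.\]
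Since $\rho^2\le2t$, we have $\int_0^tN^2\lesssim\cE(R)+d^{-2}Mt$. We claim that
\begin{equation}\label{E46}
\norm{w^\sharp}_{L^2(B_{r_4})}+\norm{h}_{L^2(B_{r_3})}\lesssim N.
\end{equation}
Let $\chi_1\in C_c^\infty(B_R)$ be a cutoff equal to $1$ on $B_{r_5}$. At points of $B_{r_4}$ only radii at least $d/6$ contribute to $((1-\chi_1)w)^\sharp$. So $w^\sharp\lesssim(\chi_1w)^\sharp+d^{-1}\cM w$ there, which bounds the first term. The bound for $h=\kappa_\rho*w^\sharp$ then follows from $\int_{|y|>d/6}\kappa_\rho\lesssim\rho/d$.

Let $\chi\in C_c^\infty(B_{r_3})$ be a cutoff equal to $1$ on $B_{r_2}$. In $B_{r_1}$ we have
\[[\cD,b_j]g=[\cD,\chi b_j]g+\cD\big((1-\chi)b_jg\big).\]
By \eqref{E31}, \eqref{E34}, \eqref{E36}, \eqref{E310} and \eqref{E46},
\begin{align*}
\norm{(w_j-b_j)V-[\cD,b_j]g}_{L^2(B_{r_1})}
&\lesssim\vep\big(\norm{w^\sharp}_{L^2(B_{r_1})}+\norm{\nabla(\chi b)}_2+d^{-1}\norm{b}_2\big)\\
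&\lesssim\vep N.
\end{align*}
In the damping term we write $hg=\chi hg+(1-\chi)hg$. We move $\cD$ onto $\phi w$ in the first part and use \eqref{E31} in the second. This gives
\[\Big|\int\cD(hg)\cdot\phi w\Big|\lesssim\vep N\norm{\nabla(\phi w)}_2+\vep d^{-1}\norm{\nabla w}_2\norm{\phi w}_2.\]
Since $\norm{\nabla(\phi w)}_2\lesssim N$, we conclude that
\[I_4\lesssim\vep\cE(R)+d^{-2}Mt+d^{-1}(Mt)^{1/2}\cE(R)^{1/2}.\]

\item
We now iterate. For small $\vep_0$, Steps 2--4 and Young's inequality give
\[\cE(r)\le\tfrac14\cE(R)+Cd^{-1}t^{1/4}\cE(R)^{3/2}+Cd^{-8}\Theta.\]
Following \cite{CY}, we lower the degree of the convection term by using the energy on a larger ball. If $R\le R'\le3$, then $\cE(R)^{3/2}\le\cE(R')^{3/4}\cE(R)^{3/4}$, so the middle term is at most $\frac14\cE(R)+Cd^{-4}t\cE(R')^3$. Lemma \ref{L41} on $[r,R']$ yields
\begin{equation}\label{E47}
\cE(r)\lesssim(R'-r)^{-8}\big(t\cE(R')^3+\Theta\big),\qquad5/2\le r<R'\le3.
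\end{equation}

This inequality improves itself by De Giorgi's argument. Put
\[Y_j=t^{1/2}\cE(11/4+2^{-j-2}).\]
Then $Y_0\lesssim c_0$ by \eqref{E42} and \eqref{E13}, and \eqref{E47} gives
\[Y_{j+1}\le C_42^{8j}\big(Y_j^3+t^{1/2}\Theta\big).\]
Take $c_0$ so small that $32C_4Y_0^2\le1$. If $Y_j^3>t^{1/2}\Theta$ for every $j$, then induction gives $Y_j\le2^{-4j}Y_0\to0$, which contradicts $\Theta>0$. Hence $Y_j^3\le t^{1/2}\Theta$ for some $j$, and so $t\cE(11/4)^3\le\Theta$. One more use of \eqref{E47} gives
\begin{equation}\label{E48}
\cE(5/2)\lesssim\Theta\le c_0t^{1/2}.
\end{equation}

\item
It remains to bound $V$ and to let $n\to\infty$. Suppose that $R^2\le T$ and that $B(x_0,R)$ meets $B_2$. Then $B(x_0,1/4)\subset B_{5/2}$. Take $t=R^2$ in the steps above. For $s<R^2$ we have $\rho\le2R$, so $(\kappa_R*\kappa_\rho)(y)\lesssim R^{-3}e^{-|y|/(4R)}$. By \eqref{E42} and \eqref{E48},
\[(\kappa_R*|b|)(x_0,s)\lesssim R^{-3/2}\norm{w(s)}_{L^2(B_{5/2})}+\norm{w(s)}_2\lesssim R^{-1}+M^{1/2}\lesssim R^{-1}.\]
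Thus the right side of \eqref{E311} is $O(\vep^2)$ for all large $n$.

By \eqref{E42}, a subsequence of $w_n$ converges weakly in $L^2_tH^1$ and weakly-$*$ in $L^\infty_tL^2$ to some $w$. Put $V=u-w$. For each fixed $t$, $x_0$ and $R$, the bounds \eqref{E310}, \eqref{E48} and the bound just obtained pass to the limit by lower semicontinuity. They give $\norm{\one_{B_2}V}_{X_T}\lesssim\vep$ and \eqref{E14}.
\end{enumerate}
Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}

Two known results are needed. The first is the criterion of Caffarelli--Kohn--Nirenberg \cite{CKN}, in the form of \cite[Lemma 2.2]{ESS}.

\begin{lem}\label{L51}
There is an absolute $\vep_*>0$ with the following property. Let $Q_r=B(x,r)\times(t-r^2,t)$. If $(v,p)$ is a suitable weak solution in a domain containing $Q_r$ and $r^{-2}\int_{Q_r}(|v|^3+|p|^{3/2})<\vep_*$, then $v$ is continuous on $\overline{Q_{r/2}}$, and $r|v|+r^2|\nabla v|\lesssim1$ there.
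\end{lem}

\begin{lem}\label{L52}
Let $\mathcal Bf(t)=\int_0^te^{(t-s)\Delta}\bP\divg f(s)ds$. For $0<T\le\infty$,
\begin{equation}\label{E51}
\norm{\mathcal B(f_1\otimes f_2)}_{X_T}\lesssim\norm{f_1}_{X_T}\norm{f_2}_{X_T}.
\end{equation}
If $a_0\in L^2_\sigma$ has sufficiently small $\BMO^{-1}$ norm, then $a=e^{t\Delta}a_0-\mathcal B(a\otimes a)$ has a unique small solution in $X_\infty$, the Koch--Tataru solution, and $\norm{a}_{X_\infty}\lesssim\norm{a_0}_{\BMO^{-1}}$. It is a Leray--Hopf solution with pressure $\cR(a\otimes a)$. In particular $\norm{a(t)}_2\le\norm{a_0}_2$, and $a(t)\to a_0$ in $L^2$.
\end{lem}

\begin{proof}
Estimate \eqref{E51} for $T=\infty$ and the construction of $a$ are in \cite{KT}. For finite $T$, extend $f_1$ and $f_2$ by zero. For the last assertion we recall the argument with Leray's approximations; see \cite{LR2}. Mollify the data and the drift. The resulting solutions are smooth and bounded, so their $X_T$ norms are continuous in $T$ and vanish as $T\to0$. Mollification does not increase the norms involved, so \eqref{E51} bounds these solutions in $X_\infty$ by $C\norm{a_0}_{\BMO^{-1}}$. A limit of them is a Leray--Hopf solution with the same bound, and it equals $a$ by uniqueness.
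\end{proof}

Put $\eta=\vep_0+c_0^{1/2}$, and let $v=V+w$ be the decomposition of Theorem \ref{T1}. The right side of \eqref{E14} is at most $C\eta^2t^{1/2}$.

\begin{enumerate}[\bf Step 1)]
\item
We check the hypothesis of Lemma \ref{L51}. Let $x\in B_{3/2}$, $0<t\le T$, $r=\sqrt t/2$, $I=(t-r^2,t)$ and $\tilde v=\one_{B_2}v$. The pointwise bound on $V$ and the inequality \eqref{E45} on $B_2$ give
\begin{equation}\label{E52}
r^{-2}\int_I\int_{B(y,r)}|\tilde v|^3\lesssim\eta^3\qquad\text{for every }y\in\R^3.
\end{equation}
Write $p=p_1+p_2+p_3$, where
\[p_1=\cR(\one_{B(x,2r)}\tilde v\otimes\tilde v),\qquad p_2=\cR(\one_{\R^3\setminus B(x,2r)}\tilde v\otimes\tilde v),\]
and $p_3=p_h+\cR(\one_{B_4\setminus B_2}v\otimes v)$. The Calder\'on--Zygmund inequality gives $r^{-2}\int_{Q_r}|p_1|^{3/2}\lesssim\eta^3$. In $B(x,r)$,
\[|p_2-p_2(x,s)|\lesssim\sum_{k\ge1}2^{-k}\fint_{B(x,2^kr)}|\tilde v(s)|^2.\]
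By \eqref{E52} and a covering, $\int_I\fint_{B(x,2^kr)}|\tilde v|^3\lesssim\eta^3/r$. So Jensen's inequality gives $r^{-2}\int_{Q_r}|p_2-p_2(x,s)|^{3/2}\lesssim\eta^3$. Finally $|p_3|\lesssim|p_h|+M$ in $B(x,r)$, and hence
\[r^{-2}\int_{Q_r}|p_3|^{3/2}\lesssim rP^{3/2}+r^3M^{3/2}\lesssim\eta^{3/2}.\]
For small $\eta$, Lemma \ref{L51} applies to $(v,p-p_2(x,s))$.

\item
We show that $v$ is locally small in $X_T$. By Step 1, $v$ is continuous in $B_{3/2}\times(0,T]$, and $r^2|\nabla v(t)|\lesssim1$ in $B(x,r/2)$. Comparing $v(x,t)$ with its average over $B(x,\gamma r)$, where $0<\gamma\le1/2$, we get
\[r|v(x,t)|\lesssim\gamma+\vep+\gamma^{-3/2}\eta.\]
We choose $\gamma=\eta^{2/5}$. Also $R^{-3}\int_0^{R^2}\!\int_{B_2}|w|^2\lesssim\eta^2$ for $R^2\le T$. Together with the bound on $V$, this gives
\begin{equation}\label{E53}
\norm{\one_{B_{3/2}}v}_{X_T}\lesssim\eta^{2/5}.
\end{equation}

\item
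Let $a$ be the Koch--Tataru solution with the data $a_0$ of Lemma \ref{L31}, and let $U=v-a$. For $1\le r<R\le3/2$ and $d=R-r$ put
\begin{align*}
f&=\one_{B_R}(v\otimes U+U\otimes a)=\one_{B_R}(v\otimes v-a\otimes a),\\
q&=p_h+\cR\big(\one_{B_4\setminus B_R}v\otimes v-\one_{\R^3\setminus B_R}a\otimes a\big).
\end{align*}
In $B_R$ the function $q$ is harmonic and $(\partial_t-\Delta)U=-\bP\divg f-\nabla q$. Therefore
\[U=U_1+U_2+U_3,\qquad U_1=-\mathcal Bf,\qquad U_2(t)=-\int_0^t\nabla q\,ds,\]
where $U_3$, extended by zero to negative times, solves the heat equation in $B_R\times(-\infty,T)$.

In $B_{r+d/2}$ we have $|\nabla q|+|\nabla^2q|\lesssim\norm{\nabla p_h}_{L^\infty(B_3)}+d^{-5}M$. Since $MT^{2/3}\le1$, it follows that
\begin{equation}\label{E54}
\norm{U_2(t)-U_2(s)}_{W^{1,\infty}(B_{r+d/2})}\lesssim d^{-5}(1+P)|t-s|^{1/3}.
\end{equation}
The kernel of $\nabla^ke^{s\Delta}\bP\divg$ has $L^1$ norm $C_ks^{-(k+1)/2}$, and $\norm{f(s)}_1\lesssim M$. Thus
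\[\int_0^t\!\!\int_{B_R}(|U|+|U_1|)\lesssim M^{1/2}t+Mt^{3/2}\lesssim t^{1/3}.\]
The interior $L^1$--$L^\infty$ estimates for the heat equation now give
\begin{equation}\label{E55}
|U_3|+d|\nabla U_3|+d^2|\partial_tU_3|\lesssim d^{-10}(1+P)t^{1/3}\quad\text{in }B_r\times(0,t).
\end{equation}

\item
Fix $t\le T$ and put $\Psi(r)=\norm{\one_{B_r}U}_{X_t}$. By \eqref{E53} this is bounded for $r\le3/2$. A function bounded by $N$ has $X_t$ norm $O(Nt^{1/2})$. So \eqref{E51} and \eqref{E53}--\eqref{E55} give
\[\Psi(r)\le C\eta^{2/5}\Psi(R)+Cd^{-10}(1+P)t^{5/6}.\]
For small $\eta$, Lemma \ref{L41} yields $\Psi(5/4)\lesssim(1+P)t^{5/6}$. As $t$ is arbitrary,
\begin{equation}\label{E56}
|U(x,t)|\lesssim(1+P)t^{1/3}\quad\text{in }B_{5/4}\times(0,T).
\end{equation}

\item
Return to Step 3 with $r=1$ and $R=5/4$. By \eqref{E54} and \eqref{E55}, $U_2$ and $U_3$ satisfy \eqref{E15}. By \eqref{E53} and \eqref{E56}, $\norm{f(s)}_\infty\lesssim(1+P)s^{-1/6}$. Consider an increment of $U_1$ from the time $t$, of length at most $\ell$ in space and at most $\ell^2$ forward in time. By the kernel bounds it is at most $C(1+P)$ times
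\[\int_0^t(t-s)^{-1/2}\min\Big\{1,\frac{\ell}{\sqrt{t-s}}\Big\}s^{-1/6}ds+\int_0^{\ell^2}(\ell^2-s)^{-1/2}s^{-1/6}ds.\]
The first integral is at most $\ell^{2/3}\int_0^t(t-s)^{-5/6}s^{-1/6}ds=C\ell^{2/3}$, and the second equals $C\ell^{2/3}$. Hence \eqref{E15} holds. The bound on $v$ follows from \eqref{E56} and $\norm{a}_{X_\infty}\lesssim\vep$.
\end{enumerate}
Theorem \ref{T2} is proved.

\begin{rem}\label{R1}
Suppose that $v_0=\divg G$ near $x_0$ with $G\in\mathrm{VMO}$. Cutting off $G-(G)_{B(x_0,r)}$ shows that $\norm{v_0}_{\BMO^{-1}(B(x_0,r))}\to0$ as $r\to0$. So Theorem \ref{T2} applies after rescaling, and $t^{1/2}|v(x,t)|\to0$ as $(x,t)\to(x_0,0)$. This covers every $L^2$ field with a continuous vector potential. An example is
\[v_0=\curl\sum_k2^{-k}\chi\Big(\frac{x-y_k}{\ell_k}\Big)\sin(N_kx_1)e_3,\qquad N_k=2^{k^2},\quad\ell_k=N_k^{-2/3},\]
where $\chi$ is a bump function and the supports are disjoint and shrink to the origin. The $k$th term has scaled kinetic energy of order $4^{-k}/\ell_k$ and $\dot B^{-1+3/q}_{q,\infty}$ norm of order $2^{-k}N_k^{1/q}$. Both are unbounded in $k$.
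\end{rem}

\section{Proof of Theorem \ref{T3}}

We use Lemari\'e-Rieusset's a priori bound for the local kinetic energy \cite{LR1}, in the form of \cite[Lemma 3.1]{JS}.

\begin{lem}\label{L61}
There is an absolute $c>0$ with the following property. Let $(v,p)$ be a suitable weak solution in $\R^3\times(0,\infty)$ with $\sup_y\int_{B(y,1)}|v_0|^2\le A$, where $A\ge1$. Then for $T\le cA^{-2}$,
\[\sup_{y\in\R^3}\Big(\sup_{0<s<T}\int_{B(y,1)}|v|^2+\int_0^T\!\!\int_{B(y,1)}|\nabla v|^2\Big)\lesssim A.\]
\end{lem}

Let $t\in[0,t_0)$ be a time from which $v$ is a suitable weak solution with initial value $v(t)$. This is the case for $t=0$ and for almost every $t$. Let $r$ be as in \eqref{E16}, and write $\cA=\cA(t,r)$. With $\lambda=r/4$ define
\[\hat v(y,s)=\lambda v(x_0+\lambda y,t+\lambda^2s),\qquad T=2\lambda^{-2}(t_0-t)\le32C_*^{-2}\cA^{-2}.\]
Then $(0,T/2)$ is a singular point of $\hat v$.

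If $C_*$ is large, Lemma \ref{L61} applies to $\hat v$ with $A=4\cA$, so the first bound in \eqref{E12} holds with $M=C\cA$. The pressure belongs to $L^{3/2}(\R^3)$ at almost every time, so it equals $\cR(\hat v\otimes\hat v)$. Hence its harmonic part satisfies
\[\norm{\nabla\hat p_h(s)}_{L^\infty(B_3)}\lesssim\int_{|y|>4}|y|^{-4}|\hat v(y,s)|^2dy\lesssim\cA.\]
We may therefore take $P=C\cA T^{2/3}\lesssim1$. Then $MT^{1/2}+P^2T^{1/6}\lesssim C_*^{-1/3}$, and we fix $C_*$ so large that the left side is at most $c_0$. If $\norm{\hat v(0)}_{\BMO^{-1}(B_4)}\le\vep_0$, Theorem \ref{T2} would show that $(0,T/2)$ is not singular. By scale invariance this proves \eqref{E16}. The statement for $\cA\le M$ is a special case.

It remains to check the radius $r=L\norm{v_0}_2(t_0-t)^{1/4}$, where $L\ge1$ is a large constant. Letting the test function in \eqref{E21} tend to $1$ gives the global energy inequality. It implies
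\[\int_0^{2t_0}\!\!\int_{\R^3}(|v|^3+|p|^{3/2})\lesssim t_0^{1/4}\norm{v_0}_2^3.\]
The hypothesis of Lemma \ref{L51} must fail on $B(x_0,\sqrt{t_0})\times(t_0/8,9t_0/8)$, so $t_0\lesssim\norm{v_0}_2^4$. Since $\cA(t,r)\le1+\norm{v_0}_2^2/r$, we find
\[\cA(t,r)(t_0-t)^{1/2}\le(t_0-t)^{1/2}+L^{-1}\norm{v_0}_2(t_0-t)^{1/4}\lesssim r/L.\]
Thus $r$ is admissible when $L$ is a large absolute constant, and Theorem \ref{T3} is proved.

\end{document}
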